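\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}

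\begin{document}

\title[Regularity of homogeneous Kazhdan--Lusztig varieties]{Castelnuovo--Mumford regularity of homogeneous Kazhdan--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the Castelnuovo--Mumford regularity of every homogeneous Kazhdan--Lusztig ideal $J_{v,w}$ in type $A$. It comes from explicit determinantal generators for the canonical module. When $v$ is $321$-avoiding and $w$ is arbitrary, the regularity is the generic rank of an explicit matrix. When $w$ is also $321$-avoiding, it is a sum of lengths of diagonal paths. These formulas extend results of Rajchgot--Robichaux--Weigandt, Pechenik--Speyer--Weigandt, and Robichaux.

For $321$-avoiding $v$ we also prove a sharp upper bound for the regularity in terms of the dimension. The extremal examples disprove a conjecture of Yong (2022).
\end{abstract}

\maketitle

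\section{Introduction}

A \emph{Kazhdan--Lusztig variety} $X_{v,w}$ is a transverse slice of a Schubert variety at a torus fixed point. Matrix Schubert varieties, ladder determinantal varieties, and patches of Grassmannian Schubert varieties are all examples. In this paper we compute the \emph{Castelnuovo--Mumford regularity} of the coordinate ring $R_{v,w}$ whenever the defining ideal $J_{v,w}$ is homogeneous. Here $w\le v$ in Bruhat order on $S_n$, and $\dim X_{v,w}=\ell(v)-\ell(w)$.

The ideal $J_{v,w}$ is homogeneous if $v$ is $321$-avoiding. In that case J.~Rajchgot, C.~Robichaux, and A.~Weigandt \cite{RRW} expressed the regularity as a maximum over pipe dreams. They evaluated this maximum when $v$ and $w$ are Grassmannian with the same descent, and for vexillary and $1432$-avoiding matrix Schubert varieties. Their method is to find the degree of a $K$-polynomial. We start instead from the identity
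\begin{equation}\label{eq:rega}
\reg(R)=\dim R+a(R),
\end{equation}
valid for a standard graded Cohen--Macaulay ring $R$, where $-a(R)$ is the least degree of a nonzero element of the canonical module $\omega_R$.

\subsection{Summary of results}
We find generators for the canonical module of every $R_{v,w}$ (Theorem~\ref{thm:gens} and Proposition~\ref{prop:omega}). They yield our most general formula.

\begin{theorem}\label{thm:general}
If $w\le v$ and $J_{v,w}$ is homogeneous, then
\[
\reg(R_{v,w})=\ord\Theta-\dim\coker(\Phi:\cT\to\cT).
\]
\end{theorem}

\noindent The ingredients are defined in Section~\ref{sec:reg}, and are computed along a generic line through the origin of $X_{v,w}$. The function $\Theta$ is a normalized Jacobian minor, and $\ord$ is its order of vanishing at the origin. The space $\cT$ is the torsion in the cokernels of $n$ northwest submatrices, and $\Phi$ is a generic combination of truncation maps, one for each inversion of $w$. Without any homogeneity hypothesis, the same cokernel gives the $a$-invariant of $R_{v,w}$ for every positive grading induced by the torus (Theorem~\ref{thm:ainv}).

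\begin{example}
Let $v=52341$, which contains $321$, and $w=21354$. Then
$J_{v,w}=\langle z_{11},\ z_{12}z_{21}+z_{13}z_{31}+z_{14}z_{41}\rangle$. One may take $\Theta=\pm z_{14}z_{12}z_{21}(z_{12}z_{21}+z_{13}z_{31})$. The space $\cT$ has dimension $4$, and $\Phi$ acts on it by zero. Thus $\reg(R_{v,w})=5-4=1$.
\end{example}

For $321$-avoiding $v$ the formula simplifies. Let $\Inv(w)$ be the set of pairs of values $(a,b)$ such that $a>b$ and $a$ appears before $b$ in $w$. Put
\[
I_a=\{i: i<w^{-1}_a,\ v_i\ge a\},\qquad C_a=\{j: j<a,\ v^{-1}_j\ge w^{-1}_a\}.
\]
Let $H_{v,w}$ be the block matrix whose $(a,b)$ block is $x_{ab}\,(z_{ij})_{i\in I_a,\,j\in C_b}$ if $(a,b)\in\Inv(w)$, and zero otherwise. Here the $z_{ij}$ are the coordinate functions on $X_{v,w}$ and the $x_{ab}$ are new indeterminates.

\begin{theorem}\label{thm:rank}
If $v$ is $321$-avoiding and $w\le v$ is arbitrary, then
\[\reg(R_{v,w})=\rank H_{v,w},\]
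where the rank is taken over the fraction field of $R_{v,w}[x_{ab}]$.
\end{theorem}

\begin{example}\label{ex:ladder}
Let $v=56781234$ and $w=14627358$. Then $J_{v,w}$ is generated by the $2\times2$ minors of a generic $4\times4$ matrix that involve neither $z_{14}$ nor $z_{41}$. Omitting zero rows and columns,
\[
H_{v,w}=\begin{pmatrix}
x_{42}z_{11}&x_{43}z_{12}&0&0\\
x_{62}z_{21}&x_{63}z_{22}&x_{65}z_{23}&x_{65}z_{24}\\
0&x_{73}z_{32}&x_{75}z_{33}&x_{75}z_{34}\\
0&x_{73}z_{42}&x_{75}z_{43}&x_{75}z_{44}
\end{pmatrix}.
\]
On $X_{v,w}$ the last two rows are proportional and the first three are independent. Hence $\reg(R_{v,w})=3$.
\end{example}

Theorem~\ref{thm:rank} gives a randomized polynomial time algorithm for the regularity (Corollary~\ref{cor:alg}). When $w$ also avoids $321$, we obtain a diagrammatic rule. In Section~\ref{sec:tableau} we define subsets $\tau_k(v,w)$ of the Rothe diagram $D(w)$, using only the first and the last occurrence of $w$ as a subword of a reduced word for $v$. Let $\rho_d(\tau)$ be the size of the largest diagonal path in $\tau$.

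\begin{theorem}\label{thm:diag}
If $w\le v$ are both $321$-avoiding, then
\[\reg(R_{v,w})=\sum_{k\in\mathbb Z}\rho_d(\tau_k(v,w)).\]
\end{theorem}

In Example~\ref{ex:ladder}, $\tau_0=D(w)$ and the other $\tau_k$ are empty. A largest diagonal path is $\{(2,2),(3,3),(5,5)\}$, so we again get $3$.

Finally, we determine how large the regularity can be.

\begin{theorem}\label{thm:bound}
If $v$ is $321$-avoiding and $w\le v$, then
\[\reg(R_{v,w})\le\Bigl(\sqrt{\ell(v)-\ell(w)+1}-1\Bigr)^2.\]
Equality holds for every $r\ge1$ when $v=(2r+1,\dots,4r,1,\dots,2r)$ and $w$ is the longest element of $S_r\times S_{2r}\times S_r$. For this pair, $\ell(v)-\ell(w)=r^2+2r$ and $\reg(R_{v,w})=r^2$.
\end{theorem}

\begin{example}\label{ex:counter}
For $v=56781234$ and $w=21654387$, the cone $X_{v,w}$ has dimension $8$ and regularity $4$.
\end{example}

\subsection{Connections to the literature}
The formulas of \cite{RRW} have been extended in several directions. O.~Pechenik, D.~Speyer, and A.~Weigandt \cite{PSW} computed the regularity of all matrix Schubert varieties. We recover their formula from Theorem~\ref{thm:rank} in Corollary~\ref{cor:psw}. J.~C.-A.~Chou \cite{Chou} recently treated the skew-symmetric analogue.

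The closest work to ours is that of C.~Robichaux \cite{Rob}, where $v$ and $w$ are both $321$-avoiding. Her algorithm gives a lower bound for the regularity. She proves that it is exact for \emph{lower decomposable} pairs, a class that includes the two-sided mixed ladders. Theorem~\ref{thm:diag} needs no such hypothesis. Theorem~\ref{thm:rank} then removes the condition on $w$, and so also covers bipartite type $A$ quiver loci \cite{KR}. Theorem~\ref{thm:general} asks only that the ideal be homogeneous.

A.~Yong \cite{Yong} computed the regularity of tangent cones of covexillary Schubert varieties. He conjectured \cite[Conjecture~1.3]{Yong} that, in our indexing, the regularity of the tangent cone is at most $(\ell(v)-\ell(w)-1)/2$ for all $w<v$. If $J_{v,w}$ is homogeneous, the tangent cone is the product of $X_{v,w}$ with an affine space. Thus Example~\ref{ex:counter} is a counterexample; in the indexing of \cite{Yong} it is the Schubert variety of $78345612$ at the point $43218765$. It also violates the same bound for the degree of the $h$-polynomial, which L.~Li and A.~Yong verified for $n\le7$ \cite[Proposition~2.1]{LY}. A.~Stelzer and A.~Yong \cite{SY} proved that $\reg(R_{v,w})<\ell(v)-\ell(w)$ for $w<v$ in the homogeneous case. By Theorem~\ref{thm:bound}, the ratio of the two sides can be arbitrarily close to $1$.

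We leave two questions open. We do not compute the regularity of the tangent cone when $J_{v,w}$ is inhomogeneous. Also, Theorems~\ref{thm:general} and~\ref{thm:rank} are formulas in linear algebra, and we do not know a rule like Theorem~\ref{thm:diag} in their generality.

\subsection{Outline of the paper}
Section~\ref{sec:background} contains background. In Section~\ref{sec:gens} we find generators for the ideal of the boundary of $X_{v,w}$. In Section~\ref{sec:reg} we deduce Theorems~\ref{thm:general} and~\ref{thm:rank}. Sections~\ref{sec:tableau} and~\ref{sec:bound} prove Theorems~\ref{thm:diag} and~\ref{thm:bound}, and depend only on Section~\ref{sec:background}.

\section{Background}\label{sec:background}

We follow the conventions of \cite{RRW}. Regularity and $a$-invariants are unchanged by field extension, so we take the ground field $\Bbbk$ to be algebraically closed. Its characteristic is arbitrary.

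\subsection{Permutations}
We identify $w\in S_n$ with the matrix having $1$'s in the positions $(i,w_i)$. Its \textbf{rank function} and \textbf{Rothe diagram} are
\[
r_w(i,j)=\#\{c\le i:w_c\le j\},\qquad D(w)=\{(i,j):j<w_i,\ i<w^{-1}_j\}.
\]
We have $\#D(w)=\ell(w)$, and $w\le v$ if and only if $r_w\ge r_v$. The permutation $ws_i$ is obtained by exchanging $w_i$ and $w_{i+1}$. A \textbf{diagonal path} is a sequence of cells, each strictly south and strictly east of the previous one.

\subsection{Kazhdan--Lusztig ideals}
Write $M_{I,J}$ for the submatrix of $M$ with rows $I$ and columns $J$, and put $[i]=\{1,\dots,i\}$. Let $B_-$ and $B_+$ be the lower and upper triangular subgroups of $\GL_n$, with unipotent radicals $U_-$ and $U_+$. The closure of $Y_w^\circ=B_-wB_+$ in $\GL_n$ is
\[Y_w=\{M\in \GL_n:\rank M_{[i],[j]}\le r_w(i,j)\text{ for all }i,j\}.\]
It has codimension $\ell(w)$. Its \textbf{boundary} $\partial Y_w=Y_w\setminus Y_w^\circ$ is the union of the divisors $Y_u$ with $u$ covering $w$.

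Let $M^{(v)}$ be the permutation matrix $v$ with an indeterminate $z_{ij}$ placed in each cell of $D(v)$. Its specializations form an affine space $A_v\subseteq\GL_n$ with coordinate ring $\Bbbk[\mathbf z^v]$. The \textbf{Kazhdan--Lusztig ideal} $J_{v,w}$ is generated by the minors of size $r_w(i,j)+1$ of $M^{(v)}_{[i],[j]}$, for all $i,j$. It is the radical ideal of $X_{v,w}=A_v\cap Y_w$, which is nonempty exactly when $w\le v$. In that case $R_{v,w}=\Bbbk[\mathbf z^v]/J_{v,w}$ is a normal Cohen--Macaulay domain of dimension $\ell(v)-\ell(w)$. See \cite{Fulton,WY08} and \cite[Chapter~3]{BK}. Put $\partial X_{v,w}=A_v\cap\partial Y_w$.

As in \cite[Lemma~A.4]{KL}, multiplication is an open immersion
\begin{equation}\label{eq:slice}
B_-\times A_v\times(U_+\cap v^{-1}U_+v)\longrightarrow\GL_n,
\end{equation}
and the preimage of each $Y_u$ is the product of $X_{v,u}$ with the outer factors. In particular, $A_v\cap Y_w^\circ$ is dense in $X_{v,w}$.

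\subsection{Gradings and canonical modules}\label{sec:gradings}
Suppose the $z_{ij}$ are given positive integer degrees for which $J_{v,w}$ is homogeneous. The graded canonical module $\omega_R$ of $R=R_{v,w}$ is the module of top differential forms on the smooth locus of $X_{v,w}$, with $\deg dz_{ij}=\deg z_{ij}$. For $0\ne f\in R$, let $\ord f$ be the least degree of a nonzero homogeneous component of $f$. This is a valuation, so it extends to rational functions and to rational top forms. Then $-a(R)$ is the least order of an element of $\omega_R$. See \cite[Sections~3.6 and~4.4]{BH} for the $a$-invariant and \eqref{eq:rega}.

A \textbf{torus grading} is a positive grading with $\deg z_{ij}=\xi_j-\xi_{v_i}$ for some $\xi\in\mathbb Z^n$. For instance, one may take $\xi_j=-j$. Such a grading is induced by scaling rows and columns, so every $J_{v,w}$ is homogeneous for it. If $v$ is $321$-avoiding and $(i,j)\in D(v)$, then $v_i$ is a left-to-right maximum of $v$ and $j$ is not. Taking $\xi$ to be $0$ on left-to-right maxima and $1$ elsewhere shows that the standard grading is then a torus grading; compare \cite[Lemma~6.2]{RRW}.

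\subsection{Pipe dreams}\label{sec:pipes}
Label the cells in row $i$ of $D(v)$ by $i,i+1,\dots$ from left to right. The \textbf{word} of $P\subseteq D(v)$ lists its labels from right to left in each row, with the rows taken from top to bottom. The word of $D(v)$ is a reduced word for $v$. Let $\delta(P)$ be the \textbf{Demazure product} of the word of $P$, that is, its value in the monoid defined by the commutation and braid relations and $s_is_i=s_i$. For $321$-avoiding $v\ge w$, \cite[Proposition~6.4]{RRW}, which rests on \cite{WY12}, states that
\begin{equation}\label{eq:pipes}
\reg(R_{v,w})=\max\{\#P:P\subseteq D(v),\ \delta(P)=w\}-\ell(w).
\end{equation}

Let $u$ be $321$-avoiding. Deleting the empty rows and columns of $D(u)$ leaves a skew shape \cite{BJS}: its rows are intervals whose endpoints move weakly right as one goes down. A cell $y$ that lands in position $(i',j')$ has label $i'+j'-1+f$, where $f$ is the number of fixed points of $u$ above its original row. The number $f$ is constant on each edge-connected component of the shape. Define the \textbf{height} $\hgt(y)=i'-j'$, and write $y\preceq y'$ if $y'$ is weakly southwest of $y$. The reading order extends $\preceq$, and the antichains are the diagonal paths. The skew shape contains the rectangle spanned by any two comparable cells, and the following facts result.
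\begin{itemize}
\item[(H1)] Cells whose labels differ by at most $1$ are comparable. Their difference in height has the same parity as their difference in label.
\item[(H2)] If $y'$ covers $y$, then their labels differ by $1$ and $\hgt(y')=\hgt(y)+1$.
\item[(H3)] The heights of the cells with a given label form an arithmetic progression with difference $2$. At least two cells lie strictly between any two of them.
\end{itemize}

\section{Determinantal generators for the boundary ideal}\label{sec:gens}

\subsection{The generators}
Let $M$ be an $n\times n$ matrix over a $\Bbbk$-algebra $S$. Put $V=\bigoplus_{a=1}^nV_a$, where $V_a=S^{a-1}$. For a row vector $\alpha\in S^n$, let $\alpha^{(a)}\in V_a$ consist of its first $a-1$ entries. Given $w\in S_n$, let $W_a\subseteq V_a$ be the span of the rows of $M_{[w_a^{-1}-1],[a-1]}$. This is the part of $M$ strictly northwest of the position $(w_a^{-1},a)$. Put $W=W_w(M)=\bigoplus_aW_a$ and
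\[
d=d(w)=\sum_a r_w(w_a^{-1}-1,a-1)=\binom n2-\ell(w).
\]
For scalars $x=(x_{ab})_{(a,b)\in\Inv(w)}$, define $\Phi_x:V\to V$ by
\[\Phi_x(\alpha^{(a)})=\sum_{b\,:\,(a,b)\in\Inv(w)}x_{ab}\,\alpha^{(b)}.\]
This map is nilpotent and preserves $W$. For an endomorphism $T$ of $V$, let $e_m(T)$ be the coefficient of $\lambda^m$ in $\det(1+\lambda T)$.

Now take $M=M^{(v)}$. Let $\fg_{v,w}\subseteq\Bbbk[\mathbf z^v]$ be the ideal generated by $J_{v,w}$ and all
\[e_d(\Phi_x+\Psi),\qquad x\in\Bbbk^{\Inv(w)},\quad\Psi\in\Hom(V,W).\]
Let $\fb_{v,w}$ be the radical ideal of $\partial X_{v,w}$.

\begin{theorem}\label{thm:gens}
For all $v,w\in S_n$ we have $\fg_{v,w}=\fb_{v,w}$.
\end{theorem}

These generators are in the spirit of Schofield's determinantal semi-invariants \cite{Sch}. Our induction follows the geometric vertex decomposition of $X_{v,w}$ used in \cite{Knutson,WY12}; see also \cite{KMY}.

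\subsection{Two lemmas}
For $\gamma\in V$ and $c\in V^*$, write $\gamma c$ for the endomorphism $\zeta\mapsto c(\zeta)\gamma$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Over a field, let $\Phi$ be nilpotent, let $W'$ be a $\Phi$-stable subspace, and let $T=\Phi+\Psi$ with $\Psi(V)\subseteq W'$. Then $e_m(T)=0$ for $m>\dim W'$, and $e_m(T)=\det(T|_{W'})$ for $m=\dim W'$.
\item Over any $S$, fix $T$ and $c$, and put $\Lambda_m(\gamma)=e_m(T+\gamma c)-e_m(T)$. Then $\Lambda_m$ is linear in $\gamma$, and
\[\Lambda_{m+1}(\gamma)+\Lambda_m(T\gamma)=c(\gamma)\,e_m(T).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $T$ preserves $W'$ and is nilpotent on $V/W'$. For (2), the formula for the determinant of a rank one perturbation gives
\[\sum_m\lambda^m\Lambda_m(\gamma)=\lambda\det(1+\lambda T)\;c\bigl((1+\lambda T)^{-1}\gamma\bigr).\]
This is linear in $\gamma$. Replace $\gamma$ by $(1+\lambda T)\gamma$ and compare coefficients of $\lambda^{m+1}$.
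\end{proof}

Suppose $v_i>v_{i+1}$. Put $v'=vs_i$, $M'=M^{(v')}$, and $S'=\Bbbk[\mathbf z^{v'}]$. Let $\alpha$ and $\beta$ be rows $i$ and $i+1$ of $M'$. Replacing them by $z\alpha+\beta$ and $\alpha$ defines an isomorphism $A_{v'}\times\mathbb A^1\to A_v$. We use it to identify $\Bbbk[\mathbf z^v]$ with $S=S'[z]$.

\begin{lemma}\label{lem:geom}
Let $y\in S_n$.
\begin{enumerate}
\item If $f\in J_{v,y}$, then its leading coefficient in $z$ lies in $J_{v',y}$.
\item If $y_i<y_{i+1}$, then $J_{v,y}=J_{v',y}S$ and $S'\cap J_{v,ys_i}\subseteq J_{v',y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Map $A_{v'}\times\mathbb A^1$ to $\GL_n$ by replacing the row $\alpha$ with $\alpha+q\beta$, where $q$ is the coordinate on $\mathbb A^1$. Let $\Sigma$ be the preimage of $Y_y$. Since $\GL_n$ is smooth, each component of $\Sigma$ has codimension at most $\ell(y)$. The set $\Sigma\cap\{q=0\}=X_{v',y}\times\{0\}$ is empty or has codimension $\ell(y)+1$. It therefore lies in the closure of $\Sigma\cap\{q\neq0\}$.

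For $q\ne0$, the matrix with rows $\alpha+q\beta,\beta$ and the matrix with rows $q^{-1}\alpha+\beta,\alpha$ are in the same $B_-$-orbit. So if $f$ has degree $m$ in $z$, the polynomial $q^mf|_{z=1/q}$ vanishes on $\Sigma$. Now set $q=0$.

(2) Let $P_i$ be the parabolic subgroup generated by $B_-$ and the exchange of rows $i$ and $i+1$. It preserves $Y_y$, so $X_{v,y}=X_{v',y}\times\mathbb A^1$. If $N\in A_{v'}\cap Y^\circ_y$, then $P_iN$ meets $Y^\circ_{ys_i}$. Every $B_-$-orbit in $P_iN$ other than $B_-N$ contains a point $(N,z)$ of $A_v$. Hence $X_{v,ys_i}$ projects onto a dense subset of $X_{v',y}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gens}}
Let $u$ cover $w$. Then $u$ is obtained by exchanging $w_c<w_{c'}$ for some $c<c'$, and $r_u(c'-1,w_{c'}-1)<r_w(c'-1,w_{c'}-1)$. Thus $\dim W_w(N)<d$ for every $N\in Y_u$. Lemma~\ref{lem:linear}(1) gives $\fg_{v,w}\subseteq\fb_{v,w}$.

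We prove the reverse inclusion for all $w$ by induction on $\ell(v)$. Suppose $v$ is the identity. If $w\ne v$, then $1\in J_{v,w}$. If $w=v$, then $W=V$, and taking $\Psi$ to be the identity shows $1\in\fg_{v,w}$.

Otherwise choose $i$ with $v_i>v_{i+1}$, and use the notation above. Put $a=w_i$ and $b=w_{i+1}$. Define $W^0$ in the same way as $W_w(M')$, but using only the first $i-1$ rows in the summand $V_b$. Then $W^0$ is stable under each $\Phi_x$, and
\[
W_w(M')=W^0+S'\alpha^{(b)},\qquad W_w(M^{(v)})=SW^0+S\,(z\alpha+\beta)^{(b)}.
\]
Below, $T$ ranges over the maps $\Phi_x+\Psi$ with $\Psi\in\Hom_{S'}(V,W^0)$, and $c$ ranges over the $S'$-linear forms on $V$. Let $\fc\subseteq S'$ be generated by all $e_d(T)$. Then $\fc\subseteq\fg_{v,w}$ and $\Lambda_d(W^0)\subseteq\fc$. Since $V$ is free,
\begin{equation}\label{eq:gprime}
\fg_{v',w}=J_{v',w}+\fc+\bigl\langle\Lambda_d(\alpha^{(b)}):T,c\bigr\rangle.
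\end{equation}

We claim that each element of $\fg_{v',w}$ is the coefficient of $z$ in an element of $\fg_{v,w}$ of degree at most $1$ in $z$. It suffices to check the generators in \eqref{eq:gprime}. A minor of $M'_{[i],[j]}$ using the row $\alpha$ is the coefficient of $z$ in the corresponding minor of $M^{(v)}$. The other defining minors of $J_{v',w}$, and the elements of $\fc$, lie in $\fg_{v,w}$ and may be multiplied by $z$. Finally, $z\Lambda_d(\alpha^{(b)})+\Lambda_d(\beta^{(b)})\in\fg_{v,w}$. This proves the claim.

Let $f\in\fb_{v,w}$. By Lemma~\ref{lem:geom}(1) and induction, its leading coefficient lies in $\fb_{v',w}=\fg_{v',w}$. If $f$ has positive degree in $z$, the claim lets us lower that degree by subtracting an element of $\fg_{v,w}\subseteq\fb_{v,w}$. So we may assume that
\[f\in S'\cap\fb_{v,w}\subseteq\fg_{v',w}.\]

\noindent{\sf Case 1:} $a<b$. Then $ws_i>w$, so $f\in J_{v,ws_i}$. Lemma~\ref{lem:geom}(2) gives $f\in J_{v',w}\subseteq J_{v,w}$.

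\medskip
\noindent{\sf Case 2:} $a>b$. Put $u=ws_i<w$ and $\gamma=\alpha^{(a)}$. We have $T\gamma\in x_{ab}\alpha^{(b)}+W^0$, so Lemma~\ref{lem:linear}(2) gives
\begin{equation}\label{eq:key}
\Lambda_{d+1}(\gamma)+x_{ab}\,\Lambda_d(\alpha^{(b)})\in\fc.
\end{equation}
We use this relation twice.

First, at any point of $X_{v',w}$, the span of $W^0$, $\alpha^{(a)}$, and $\alpha^{(b)}$ is $\Phi_x$-stable. Its dimension is at most $d$, because $r_w(i,a-1)=r_w(i-1,a-1)$. Hence $\Lambda_{d+1}(\gamma)\in J_{v',w}$ by Lemma~\ref{lem:linear}(1). By \eqref{eq:key}, $\Lambda_d(\alpha^{(b)})\in\fc+J_{v',w}$ whenever $x_{ab}\ne0$. The same holds for $x_{ab}=0$, since this element depends polynomially on $x_{ab}$ and $\Bbbk$ is infinite. Therefore
\begin{equation}\label{eq:first}
\fg_{v',w}=\fc+J_{v',w}.
\end{equation}

Second, we have $\Inv(u)=\Inv(w)\setminus\{(a,b)\}$, $d(u)=d+1$, and $W_u(M')=W^0+S'\gamma$. So $\fg_{v',u}$ is generated by $J_{v',u}$ and the elements $e_{d+1}(T)+\Lambda_{d+1}(\gamma)$ with $x_{ab}=0$. The second summand lies in $\fc$ by \eqref{eq:key}. The functions $r_u$ and $r_w$ agree outside row $i$, so $W^0$ spans a space of dimension at most $d$ at each point of $X_{v',u}$. Thus the first summand lies in $J_{v',u}$. Since $J_{v',u}\subseteq J_{v,u}\subseteq J_{v,w}$, we get
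\begin{equation}\label{eq:second}
\fg_{v',u}\subseteq\fc+J_{v',u}\subseteq\fg_{v,w}.
\end{equation}

By \eqref{eq:first}, we may subtract an element of $\fc$ and assume that $f\in J_{v',w}$. Let $y\ne w$ be another cover of $u$. The lifting property of Bruhat order \cite[Proposition~2.2.7]{BB} gives $y_i<y_{i+1}$ and $ys_i>w$. So $f\in J_{v,ys_i}$, and $f\in J_{v',y}$ by Lemma~\ref{lem:geom}(2). Thus $f$ vanishes on all of $\partial X_{v',u}$. By induction $f\in\fg_{v',u}$, and \eqref{eq:second} completes the proof.\qed

\section{Regularity of homogeneous Kazhdan--Lusztig ideals}\label{sec:reg}

Fix $w\le v$, and write $X=X_{v,w}$ and $R=R_{v,w}$. Let $\fb\subseteq R$ be the ideal of $\partial X$. Fix a positive grading for which $J_{v,w}$ is homogeneous.

\subsection{The canonical module}
For $(i,j)\in[n]^2$, put $E=\{c<i:w_c<j\}$ and $\Delta_{ij}=\det M_{E,w(E)}$. If $(i,j)\in D(w)$, also put $F_{ij}=\det M_{E\cup\{i\},\,w(E)\cup\{j\}}$, a minor that vanishes on $Y_w$. Let
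\[\Delta=\prod_{i=1}^n\Delta_{i,w_i}\Big/\prod_{(i,j)\in D(w)}\Delta_{ij}.\]
For $M=M^{(v)}$ and a subset $B\subseteq D(v)$ of size $\ell(w)$, define the rational function
\[
\Theta=\Delta\cdot\det\Bigl(\frac{\partial F_{ij}}{\partial z_{kl}}\Bigr)_{(i,j)\in D(w),\ (k,l)\in B}
\]
on $X$. We choose any $B$ for which $\Theta\ne0$. The proof below shows that one exists. Put
\[\Omega=\Theta^{-1}\bigwedge_{(k,l)\in D(v)\setminus B}dz_{kl}.\]

We use Ramanathan's theorem \cite[Theorem~4.2]{Ram}: there is a line bundle $\mathcal L$ on the flag variety such that every Schubert variety $Z$ has canonical sheaf $\cO_Z(-\partial Z)\otimes\mathcal L$. Here $\partial Z$ is the reduced union of the Schubert divisors in $Z$.

\begin{proposition}\label{prop:omega}
We have $\omega_R=\fb\,\Omega$. For a torus grading, $\ord\Omega=0$.
\end{proposition}

\begin{proof}
We first work in $\GL_n$. If $M=b_-wb_+\in Y_w^\circ$, then $\Delta_{ij}(M)$ is, up to sign, the product of a principal minor of $b_-$ and one of $b_+$. So $\Delta_{ij}$ is a unit on $Y_w^\circ$. The minor $F_{ij}$ involves only entries weakly northwest of $(i,j)$, and its derivative in the $(i,j)$ entry is $\pm\Delta_{ij}$. Hence the $dF_{ij}$ are independent at each point of $Y_w^\circ$, and they form a basis of its conormal bundle. So
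\[\sigma=\Delta\bigwedge_{(i,j)\in D(w)}dF_{ij}\]
is a rational section of the determinant of the conormal bundle on the smooth locus of $Y_w$, with no zeros or poles on $Y_w^\circ$.

Scale row $i$ by $t$. Each $dF_{ij}/\Delta_{ij}$ from that row is multiplied by $t$, and so is each $\Delta_{c,w_c}$ with $c>i$ and $w_c>w_i$. The other factors are unchanged. Thus $\sigma$ is multiplied by $t^{n-i}$. Likewise, scaling column $j$ by $t$ multiplies $\sigma$ by $t^{n-j}$. These weights do not depend on $w$.

We claim that $\sigma$ has divisor $\partial Y_w$. A line bundle on $B_-\backslash\GL_n$ pulls back to the trivial bundle on $\GL_n$, with $B_-$ acting by a character. So Ramanathan's theorem and adjunction provide a section $\sigma'$ with divisor $\partial Y_w$ that is an eigenvector for row scaling, with weight independent of $w$. When $w$ is the identity, $\sigma=\prod_{k<n}\det M_{[k],[k]}$ also has divisor $\partial Y_w$, so $\sigma'/\sigma$ is a scalar times $\det^m$ for some $m$. It follows that for every $w$ the function $\sigma'/(\det^m\sigma)$ is a unit on $Y^\circ_w$ invariant under row scaling. It is constant on $U_-wU_+$, which is the image of an affine space. Hence it is constant, and the claim follows.

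By \eqref{eq:slice}, $\sigma$ restricts to a section of the determinant of the conormal bundle of $X$ in $A_v$, with divisor $\partial X$. In particular $\Theta\ne0$ for some $B$. By construction $\Omega\wedge\sigma=\pm\bigwedge_{D(v)}dz_{kl}$, so $\Omega$ has divisor $-\partial X$. Since $X$ is normal, $\omega_R=\fb\,\Omega$.

For a torus grading, the weights computed above show that $\Omega$ is homogeneous, of a degree that does not depend on $w$. For $w=v$ it is a nonzero constant, so this degree is $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $\FF$ be the fraction field of $R[x_{ab}]$, where the $x_{ab}$ are now indeterminates, and let $\cO=\FF[[t]]$. The substitution $z_{ij}\mapsto t^{\deg z_{ij}}z_{ij}$ embeds $R$ in $\cO$ and takes $\ord$ to the order in $t$. Let $M(t)$ be the image of $M^{(v)}$. Form $V$, $W=W_w(M(t))$, and $\Phi=\Phi_x$ over $\cO$. Define
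\[\cT=\bigoplus_a\cT_a,\qquad \cT_a=\text{the torsion submodule of }V_a/W_a.\]
This is a finite dimensional $\FF$-vector space on which $\Phi$ acts. Put
\[\kappa=\dim_\FF\coker(\Phi:\cT\to\cT).\]

\begin{lemma}\label{lem:order}
The least order of an element of $\fb$ is $\kappa$.
\end{lemma}

\begin{proof}
Write a map $\Psi:V\to W$ in terms of the rows that generate $W$, with indeterminate coefficients. Then $e_d(\Phi+\Psi)$ is a polynomial over $R$ in these indeterminates and the $x_{ab}$. By Theorem~\ref{thm:gens}, its coefficients generate $\fb$. As $\FF$ is infinite, the least order of an element of $\fb$ is therefore the minimum of $\ord e_d(\Phi+\Psi)$ over $\Psi\in\Hom_\cO(V,W)$.

Let $\overline W\subseteq V$ be the preimage of $\cT$. It is a $\Phi$-stable direct summand of $V$. Its rank is $d$, because the generic point of $X$ lies in $Y_w^\circ$. Put $W'=\Phi(\overline W)+W$, so that $\overline W/W'$ has length $\kappa$. For $T=\Phi+\Psi$, Lemma~\ref{lem:linear}(1) gives $e_d(T)=\det(T|_{\overline W})$. The order of this determinant is the length of $\overline W/T(\overline W)$. This is at least $\kappa$, since $T(\overline W)\subseteq W'$.

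It remains to find $\Psi$ with $T(\overline W)=W'$. The map $\Phi$ induces a map $\varphi:\overline W/t\overline W\to W'/tW'$ between vector spaces of dimension $d$. The image of $W$ in the target contains a complement to the image of $\varphi$. Let $\psi$ map $\ker\varphi$ isomorphically onto this complement and vanish on a complement of $\ker\varphi$. Then $\varphi+\psi$ is invertible. Lift $\psi$ to a map $\overline W\to W$, and extend it to $\Psi:V\to W$. Nakayama's lemma gives $T(\overline W)=W'$.
\end{proof}

Proposition~\ref{prop:omega} and Lemma~\ref{lem:order} give $-a(R)=\kappa+\ord\Omega$. We have proved the following.

\begin{theorem}\label{thm:ainv}
For every $w\le v$ and every positive grading for which $J_{v,w}$ is homogeneous,
\[-a(R_{v,w})=\kappa-\ord\Theta+\sum_{(k,l)\in D(v)\setminus B}\deg z_{kl}.\]
For a torus grading, $-a(R_{v,w})=\kappa$.
\end{theorem}

In the standard grading the sum equals $\dim R$. Theorem~\ref{thm:general} now follows from \eqref{eq:rega}.\qed

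\subsection{Proof of Theorem~\ref{thm:rank}}
Let $v$ be $321$-avoiding. The standard grading is a torus grading, so
\[\reg(R)=\ell(v)-\ell(w)-\dim\cT+\rank(\Phi:\cT\to\cT).\]
We show that the last term is $\rank H_{v,w}$ and that $\dim\cT=\ell(v)-\ell(w)$.

Fix $a$ and put $c=w_a^{-1}$. By Section~\ref{sec:gradings}, each $1$ in $M(t)$ is the only nonzero entry of its row or the only nonzero entry of its column. So deleting the rows and columns of $M(t)_{[c-1],[a-1]}$ that contain a $1$ does not change the cokernel. What remains is $tZ_a$, where $Z_a=(z_{ij})_{i\in I_a,\,j\in C_a}$. Hence $\cT_a$ is the row space of $Z_a$ over $\FF$, and
\begin{equation}\label{eq:dimT}
\dim\cT_a=r_w(c-1,a-1)-r_v(c-1,a-1).
\end{equation}

Under this identification, row $i\in I_a$ of $Z_a$ is the class of $t^{-1}\mu_i^{(a)}$, where $\mu_i$ is row $i$ of $M(t)$. For $(a,b)\in\Inv(w)$ we have $I_a\subseteq I_b$, so truncation takes row $i$ of $Z_a$ to row $i$ of $Z_b$. Thus $H_{v,w}$, acting on row vectors, is the matrix of the composite
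\[\bigoplus_a\FF^{I_a}\twoheadrightarrow\cT\xrightarrow{\ \Phi\ }\cT\hookrightarrow\bigoplus_b\FF^{C_b}.\]
This proves the statement about ranks.

Next we compute $r_v(c-1,a-1)$. Suppose $v_i$ is a left-to-right maximum. Then $r_w(i,v_i)\ge r_v(i,v_i)=i$, so $w_1,\dots,w_i\le v_i$. Thus $v_i<a$ implies $i<c$. Any other entry $v_i$ is a right-to-left minimum. Then $r_w(i,v_i)\ge r_v(i,v_i)=v_i$, so $i<c$ implies $v_i<a$. Therefore $r_v(c-1,a-1)$ is the number of left-to-right maxima of $v$ with value less than $a$, plus the number of other entries with position less than $c$.

As $a$ runs through $[n]$, so does $c$. Hence $\sum_ar_v(c-1,a-1)$ is the same for all $w\le v$. Taking $w=v$ shows that it equals $d(v)$. By \eqref{eq:dimT}, $\dim\cT=d(w)-d(v)=\ell(v)-\ell(w)$.\qed

\subsection{Two consequences}
Following \cite{RRW}, let $\sigma_k(w)$ be the set of cells of $D(w)$ strictly southeast of $(k,w_k)$. Let $\nu(\sigma)$ be the largest number of cells of $\sigma$ with no two in the same row or column. Theorem~1.1 of \cite{RRW} holds for all permutations once $\rho_d$ is replaced by $\nu$.

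\begin{corollary}[equivalent to \cite{PSW}]\label{cor:psw}
The matrix Schubert variety of $w\in S_n$ has regularity $\sum_k\nu(\sigma_k(w))$.
\end{corollary}

\begin{proof}
This variety is $X_{v,w}$ for $v=(n+1,\dots,2n,1,\dots,n)$, with $w$ viewed in $S_{2n}$. For $a,b\le n$ we have $I_a=[w_a^{-1}-1]$ and $C_b=[b-1]$. So the rank of $H_{v,w}$ is constant on $B_-\times B_+$-orbits, and we may evaluate it at $(z_{ij})=w$. There $H_{v,w}$ is a direct sum over $k$ of matrices with distinct indeterminates in the positions $\sigma_k(w)$ and zeros elsewhere. The $k$th summand has rank $\nu(\sigma_k(w))$.
\end{proof}

By the matching form of Dilworth's theorem \cite{Fulk}, $\nu(\sigma_k(w))$ is the length of the sequence $(w_j:j>k,\ w_j>w_k)$ minus the length of its longest increasing subsequence. This converts the corollary into the formula of \cite{PSW}.

\begin{corollary}\label{cor:alg}
For $321$-avoiding $v$ and any $w\le v$, a randomized algorithm computes $\reg(R_{v,w})$ in time polynomial in $n$, with error probability at most $2^{-n}$.
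\end{corollary}

\begin{proof}
By \eqref{eq:pipes} the answer does not depend on $\Bbbk$, so we work in characteristic $2$. We parametrize $X_{v,w}$ by Deodhar's recursion \cite{Deo}, in the notation of Section~\ref{sec:gens}. If $w_i<w_{i+1}$, then $X_{v,w}=X_{v',w}\times\mathbb A^1$. Otherwise $X_{v,w}$ dominates $X_{v',u}$ by Lemma~\ref{lem:geom}, and $z$ is recovered from the linear equation $F_{i,b}=0$. Indeed, the coefficient of $z$ in $F_{i,b}$ is the minor $\Delta_{i+1,b+1}$ attached to $u$, which is a unit on $Y_u^\circ$.

After $\ell(v)$ steps we have a dominant rational parametrization over the prime field. It has degree $n^{O(n^2)}$ and can be evaluated with polynomially many field operations. Choose the parameters and the $x_{ab}$ at random from a field of size $2^m$, for a suitable $m=O(n^2\log n)$. By the Schwartz--Zippel lemma, with the required probability no denominator vanishes and $H_{v,w}$ attains its generic rank.
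\end{proof}

\section{A tableau formula for 321-avoiding pairs}\label{sec:tableau}

Throughout this section $w\le v$ are both $321$-avoiding. We use the order and heights of Section~\ref{sec:pipes} on both $D(w)$ and $D(v)$.

\subsection{Set-valued tableaux}
The next lemma is a standard part of the theory of heaps; see \cite{Stem} for reduced words and \cite{Rob} for a version with excited Young diagrams.

\begin{lemma}\label{lem:heap}
A word has Demazure product $w$ if and only if there is a label-preserving surjection $\phi$ from its positions to $D(w)$ such that, whenever $y\prec y'$, all of $\phi^{-1}(y)$ precedes all of $\phi^{-1}(y')$.
\end{lemma}

\begin{proof}
By (H1), commutations turn a word with such a $\phi$ into the word of $D(w)$ with some letters repeated. Conversely, the word of $D(w)$ has such a $\phi$, so it suffices to show that the monoid relations preserve this property. Adjacent letters differing by at least $2$ map to incomparable cells by (H2), so they may be exchanged. A letter may be doubled. Adjacent equal letters map to the same cell by (H3), so they may be merged. Finally, a factor $(c,c\pm1,c)$ cannot occur. Its outer letters cannot map to the same cell by (H1), and they cannot map to different cells by (H3).
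\end{proof}

If $y\in D(w)$ and $p\in D(v)$ have the same label, the \textbf{offset} of $p$ from $y$ is $\lceil(\hgt(p)-\hgt(y))/2\rceil$. By (H3), the offset determines $p$, and the possible offsets from $y$ form an interval $O(y)$ of integers. Suppose $y'$ covers $y$, and $p'\in D(v)$ has the label of $y'$. By (H1) and (H2), $p$ is read before $p'$ if and only if the offset of $p$ from $y$ is at most the offset of $p'$ from $y'$.

Define a \textbf{tableau} to be a choice of nonempty sets $Q(y)\subseteq O(y)$, for $y\in D(w)$, such that $\max Q(y)\le\min Q(y')$ whenever $y\prec y'$. Lemma~\ref{lem:heap} and \eqref{eq:pipes} give
\begin{equation}\label{eq:tab}
\reg(R_{v,w})=\max_Q\sum_{y\in D(w)}(\#Q(y)-1).
\end{equation}

Single-valued tableaux correspond to reduced subwords, so they exist. They are closed under pointwise minimum and maximum. Let $\lo$ and $\hi$ be the least and the greatest, so that
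\[\lo(y)=\max_{y'\preceq y}\,\min O(y'),\qquad \hi(y)=\min_{y'\succeq y}\,\max O(y').\]
Define
\[\tau_k=\tau_k(v,w)=\{y\in D(w):\lo(y)\le k<\hi(y)\}.\]

\subsection{Proof of Theorem~\ref{thm:diag}}
Let $Q$ be a tableau. Both $\min Q$ and $\max Q$ are single-valued tableaux, so $Q(y)\subseteq[\lo(y),\hi(y)]$. For each $k$, the cells $y$ with $\min Q(y)\le k<\max Q(y)$ form an antichain in $\tau_k$. A cell $y$ lies in at least $\#Q(y)-1$ of these antichains. So \eqref{eq:tab} gives $\reg(R_{v,w})\le\sum_k\rho_d(\tau_k)$.

For the reverse inequality, give $y$ the weight $(\ell(w)+1)^{\hgt(y)}$. Among the largest antichains of $\tau_k$, choose one, $G_k$, of least total weight. We claim that
\begin{equation}\label{eq:uncross}
y'\in G_{k'},\quad y\in G_k,\quad y'\prec y\quad\Longrightarrow\quad k'<k.
\end{equation}
Clearly $k'\ne k$. Suppose $k'>k$. Let $G^+$ be the set of elements of $G_k$ strictly greater than some element of $G_{k'}$. Let $G^-$ be the set of elements of $G_{k'}$ strictly less than some element of $G_k$. Both are nonempty. Since $\lo$ and $\hi$ are weakly increasing, $G^-\subseteq\tau_k$ and $G^+\subseteq\tau_{k'}$.

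The two unions
\[(G_k\setminus G^+)\cup G^-\subseteq\tau_k,\qquad(G_{k'}\setminus G^-)\cup G^+\subseteq\tau_{k'}\]
are disjoint unions and are antichains. For the first, an element of $G_k\setminus G^+$ is not greater than an element of $G^-$, by definition. Nor is it less than or equal to one, since it would then be less than another element of $G_k$. The second is symmetric. Their sizes add up to $\#G_k+\#G_{k'}$, so both are largest antichains. But some element of $G^+$ has greater height than every element of $G^-$, so the first has smaller weight than $G_k$. This contradiction proves \eqref{eq:uncross}.

Now define $Q(y)=[m(y),m'(y)]\cap\mathbb Z$, where
\begin{align*}
m(y)&=\max\bigl(\{\lo(y)\}\cup\{k+1:G_k\text{ contains some }y'\prec y\}\bigr),\\
m'(y)&=\max\bigl(\{\lo(y)\}\cup\{k+1:G_k\text{ contains some }y'\preceq y\}\bigr).
\end{align*}
We have $\lo(y)\le m(y)\le m'(y)\le\hi(y)$, and $m'(y)\le m(y')$ for $y\prec y'$. So $Q$ is a tableau. If $y\in G_k$, then $m(y)\le k<m'(y)$ by \eqref{eq:uncross}. Hence $\sum_y(\#Q(y)-1)\ge\sum_k\#G_k=\sum_k\rho_d(\tau_k)$.\qed

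\section{A sharp upper bound for the regularity}\label{sec:bound}

Define the \textbf{excess} of a word to be its length minus the Coxeter length of its Demazure product. Excess is unchanged by reversing the word, and it does not decrease when letters are added at either end.

\begin{lemma}\label{lem:excess}
Label the cell $(i,j)$ of $[p]\times[q]$ by $i+j-1$. If $P\subseteq[p]\times[q]$ omits exactly $m$ cells, then its word has excess at most $m^2/4$.
\end{lemma}

\begin{proof}
We compute the Demazure product of the reversed word. Write the number $i$ at the left end of row $i$, and the number $p+j$ at the bottom of column $j$. Process the rows from bottom to top, each from left to right. At an omitted cell, the number from the left goes up and the number from below goes right. At a cell of $P$, the larger number goes up and the smaller goes right. Call a cell of $P$ \emph{redundant} if the larger number came from the left. The excess is the number of redundant cells.

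Suppose some rows have been processed. Let $y_1,\dots,y_q$ be the numbers on their top edge, and let $e$ be the number of omitted cells so far. Call a number \emph{small} if it is at most $p$, and \emph{large} otherwise. Let $s$ be the number of small $y_j$. Call a column \emph{used} if an omitted cell has occurred in it. By induction, any number entering column $j$ from the left is less than $p+j$, and $y_j\le p+j$ with equality exactly when column $j$ is unused. So redundant cells and small $y_j$ occur only in used columns. In particular, at most $e-s$ used columns carry a large number.

A decreasing subsequence of $(y_j)$ taken from used columns has length at most $s$. This is clear if all its terms are small. Otherwise, suppose it has $h\ge1$ large terms and begins with $p+c$. The whole subsequence then lies to the right of column $c$. The first $c$ columns carry numbers that are at most $p+c$, and at most $c-h$ of these are large. So they carry at least $h$ small numbers, none of which belongs to the subsequence. This proves the bound.

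We show by induction on the rows that there are at most $s(e-s)$ redundant cells so far. Suppose the next row has $k$ omitted cells. The number entering it is smaller than every $y_j$, so no cell before the first omitted cell is redundant. If $k=0$, nothing changes. Otherwise, consider the redundant cells after an omitted cell and before the next one, or before the end of the row. Their numbers $y_j$ decrease from left to right, so there are at most $s$ of them.

If a small number leaves the row on the right, then $s$ is unchanged. The new total is at most $s(e-s)+ks=s(e+k-s)$. If a large number leaves, then $s$ increases by $1$. In this case every redundant cell after the last omitted cell has large $y_j$, so there are at most $e-s$ of them. The new total is at most
\[s(e-s)+(k-1)s+(e-s)\le(s+1)(e+k-s-1).\]
This completes the induction. At the end, the excess is at most $s(m-s)\le m^2/4$.
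\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $P$ attain the maximum in \eqref{eq:pipes}. Its word has excess $\rho=\reg(R_{v,w})$, and it omits $m=\ell(v)-\ell(w)-\rho$ cells of $D(v)$. Compress $D(v)$ to a skew shape and relabel the cell $(i',j')$ by $i'+j'-1$. This shifts the labels on each component, and letters from different components still commute. So the excess is unchanged.

Now add to $P$ all cells of the bounding rectangle that lie outside the shape. Up to commutations, this adds letters only at the two ends of the word. Lemma~\ref{lem:excess} gives $\rho\le m^2/4$. Hence $\rho+2\sqrt\rho\le\ell(v)-\ell(w)$, which is the stated inequality.

Finally, take the pair $v,w\in S_{4r}$ in the statement. We have
\[r_v(i,j)=\max\{0,\ \min(i,j-2r),\ \min(j,i-2r),\ i+j-4r\}.\]
Since $|w_c-c|\le2r$ for all $c$, each of these four terms is at most $r_w(i,j)$. So $w\le v$. The diagram $D(v)$ is the square $[2r]^2$, and each of the labels $r$ and $3r$ occurs in it $r$ times. Let $P$ consist of the other $4r^2-2r$ cells. Every subset with Demazure product $w$ is contained in $P$, and there is at least one. Thus $\delta(P)\ge w$. Also $\delta(P)\in S_r\times S_{2r}\times S_r$, so $\delta(P)=w$. Since $\ell(v)=4r^2$ and $\ell(w)=3r^2-2r$, we get $\ell(v)-\ell(w)=r^2+2r$, and \eqref{eq:pipes} gives $\reg(R_{v,w})=r^2$.
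\end{proof}

\end{document}
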